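\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate, url}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\sg{\sigma}
\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\one{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}

\title{How Large is a Graph with Perfect State Transfer?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil proved that only finitely many connected graphs with maximum valency at most $k$ admit perfect state transfer. We give a sharp form of this theorem: the largest such graph has $k^{k/\sqrt2}e^{O(k)}$ vertices, and the largest distance over which transfer occurs is $\sqrt2\,k-O(\sqrt k)$. The second estimate answers a question of Kay. We also determine, to within constant factors, the size of the smallest simple unweighted graph with perfect state transfer at distance $d$. It has $\Theta(d^2)$ vertices, and the least number of edges is $\Theta(d^3)$. The families known previously have size exponential in $d$. This settles problems of Godsil, of Coutinho, and of Coutinho and Guo.
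\end{abstract}

\section{Introduction}

Let $X$ be a finite simple graph, let $A$ be its adjacency matrix and put $H(t)=\exp(itA)$. There is \textsl{perfect state transfer} between distinct vertices $u$ and $v$ at time $\tau>0$ if $H(\tau)e_u$ is a scalar multiple of $e_v$, where $e_u$ and $e_v$ are standard basis vectors. The basic examples, due to Christandl et al \cite{cddekl}, are the cubes and the Cartesian powers of $P_3$.

Godsil \cite[Theorem~6.1]{when} showed that the eigenvalues taking part in perfect state transfer are integers or quadratic integers of a restricted form. He deduced \cite[Corollary~6.2]{when} that only finitely many connected graphs with maximum valency at most $k$ admit it. Write $N(k)$ for the largest number of vertices in such a graph, and $D(k)$ for the largest distance over which transfer occurs in one. Godsil's proof gives $N(k)\le k^{(2\sqrt2+o(1))k}$. Kay \cite{kay} refined the argument. Combined with a theorem of Coutinho, Juliano and Spier \cite{cjs}, his version gives $D(k)\le\sqrt2\,k$ and $N(k)\le k^{(\sqrt2+o(1))k}$. The $k$-cube has only $2^k$ vertices and diameter $k$. Kay knew of no example where the distance exceeds the maximum valency; he asked whether $\sqrt2\,k$ or $k$ is the true bound, and suspected $k$.

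The same arithmetic limits how small the graph can be. Write $n(d)$ and $m(d)$ for the least numbers of vertices and of edges in a graph with perfect state transfer between two vertices at distance $d$. Godsil \cite{periodic} asked for an estimate of $m(d)$. Coutinho \cite{size} proved that $m(d)=\Omega(d^3)$, and asked whether the truth is polynomial or exponential. Kay \cite{kay} found graphs smaller than the powers of $P_3$, but their size is still exponential in $d$. Coutinho and Guo \cite[Problems~2.1 and~2.2]{open} ask for a lower bound with exponent greater than three, and for a family of polynomial size. Recently Osborne and Houck \cite{oh} obtained polynomial size for the weaker notion of peak state transfer, and they record that no such family is known for perfect state transfer.

We find the order of growth of all four functions (for $N(k)$, on a logarithmic scale). We prove that
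\begin{enumerate}[(1)]
    \item
    $N(k)\le4k^{k/\sqrt2}$, and $\log N(k)=\frac1{\sqrt2}\,k\log k+O(k)$.
    \item
    $D(k)=\sqrt2\,k-O(\sqrt k)$.
    \item
    $n(d)=\Theta(d^2)$ and $m(d)=\Theta(d^3)$. Both orders are attained by a single bipartite graph with maximum valency $O(d)$.
\end{enumerate}
Statements (1) and (2) are Corollary~\ref{cor:valency}, and (3) is Corollary~\ref{cor:distance}. The upper bound in (2) and the lower bound on $m(d)$ are the known results just quoted. By (3), the first problem of Coutinho and Guo has a negative answer and the second has a positive one.

\section{The Gap}

Let $E_\theta$ be the orthogonal projection onto the $\theta$-eigenspace of $A$. The \textsl{eigenvalue support} of a vector $z$ consists of the eigenvalues $\theta$ with $E_\theta z\ne0$. Its size is the dimension of the span of $z,Az,A^2z,\ldots$. Given $u$ and $v$, we write $S$, $S_+$ and $S_-$ for the eigenvalue supports of $e_u$, $e_u+e_v$ and $e_u-e_v$.

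The following form of Godsil's theorem is known. Parts (a) and (b) are in Coutinho's thesis \cite[Theorem~2.4.4]{thesis}. The inequality $\de\ge\sqrt2$ is \cite[Theorem~14]{cjs}, and (c) is in Song \cite[Lemma~2.1]{song}. We include a proof, since it is short.

\begin{theorem}\label{thm:gap}
    Suppose there is perfect state transfer between $u$ and $v$. Then $S$ is the disjoint union of $S_+$ and $S_-$, and there is a number $\de>0$ such that:
    \begin{enumerate}[(a)]
        \item
        The difference of two elements of $S$ is an even multiple of $\de$ if they lie in the same part, and an odd multiple of $\de$ otherwise.
        \item
        There is perfect state transfer between $u$ and $v$ at time $\pi/\de$.
        \item
        $\de^2$ is an even integer, and so $\de\ge\sqrt2$.
    \end{enumerate}
\end{theorem}

\begin{proof}
If $H(\tau)e_u=\ga e_v$, then $e^{i\tau\theta}E_\theta e_u=\ga E_\theta e_v$ for each $\theta$. The vectors $E_\theta e_u$ and $E_\theta e_v$ are real. So either both vanish, or $E_\theta e_v=\pm E_\theta e_u$ and $e^{i\tau\theta}=\pm\ga$, with the same sign. Thus $S_+$ and $S_-$ partition $S$, and neither is empty. Differences within a part are even multiples of $\pi/\tau$, and differences between the parts are odd multiples. The differences therefore generate a group $\de\ints$, where $\de$ is an odd multiple of $\pi/\tau$. This gives (a). By (a), the number $e^{i\pi\theta/\de}$ takes one value on $S_+$ and the opposite value on $S_-$, which gives (b).

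Let $\psi_\pm(x)=\prod_{\theta\in S_\pm}(x-\theta)$. This is the monic polynomial of least degree with $\psi_\pm(A)(e_u\pm e_v)=0$. So its coefficients are rational and, being algebraic integers, they are integers. Each automorphism of the splitting field of $\psi_+\psi_-$ permutes $S$, hence preserves $\de\ints$ and sends $\de$ to $\pm\de$. As $\de$ is an algebraic integer, $\de^2\in\ints$.

Let $R$ be the resultant of $\psi_+$ and $\psi_-$. Then $R=f\psi_++g\psi_-$ for some $f,g\in\ints[x]$, and so
\[
    R\,(e_u+e_v)=g(A)\psi_-(A)(e_u+e_v)=2g(A)\psi_-(A)e_v.
\]
Hence $R$ is even. By (a), $R^2$ is an odd integer times a power of $\de^2$, and (c) follows.
\end{proof}

\section{Bounded Valency}

Earlier arguments bound the distance of a vertex from $u$ in terms of $|S|$. The elements of $S_+$ are twice as far apart as those of $S$, and we gain a factor of two by measuring distance from the pair $\{u,v\}$.

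\begin{theorem}\label{thm:upper}
    Let $X$ be a connected graph with maximum valency at most $k$, and with perfect state transfer between vertices $u$ and $v$ at distance $d$. Then $d\le|S|-1\le\sqrt2\,k$, every vertex is within distance $k/\sqrt2$ of $u$ or of $v$, and
    \[
        |V(X)|\le4k^{k/\sqrt2}.
    \]
\end{theorem}

\begin{proof}
Let $z$ be the characteristic vector of a set $T$ of vertices, and suppose some vertex is at distance $r$ from $T$. For $j\le r$, the vector $A^jz$ is positive on the vertices at distance $j$ from $T$ and zero on those further away. So $z,Az,\ldots,A^rz$ are linearly independent, and the eigenvalue support of $z$ has at least $r+1$ elements.

All eigenvalues of $X$ lie in $[-k,k]$. Taking $T=\{u\}$ and using Theorem~\ref{thm:gap}, we get $d\le|S|-1\le2k/\de\le\sqrt2\,k$. Now take $T=\{u,v\}$, and let $r$ be the greatest distance of a vertex from $T$. Then
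\[
    r\le|S_+|-1\le\frac{2k}{2\de}\le\frac k{\sqrt2}.
\]
If $k\ge2$, it follows that $|V(X)|\le2(1+k+\cdots+k^r)\le4k^r$. If $k=1$, then $X=K_2$.
\end{proof}

\section{Layered Graphs}

Both of our constructions imitate the $d$-cube. Suppose $V(X)$ is partitioned into \textsl{layers}
\[
    V_0=\{u\},\ V_1,\ldots,V_{d-1},\ V_d=\{v\},
\]
and that each edge joins two consecutive layers. Let $B_j$ be the submatrix of $A$ with rows indexed by $V_j$ and columns by $V_{j-1}$. The next lemma is a case of the quotient method for pseudo-equitable partitions described in \cite[Section~2.2]{open}.

\begin{lemma}\label{lem:layers}
    Suppose there are vectors $x_j\in\re^{V_j}$ with positive entries, and positive numbers $\al_j$, $\be_j$ and $\la$, such that for $j=1,\ldots,d$,
    \[
        B_jx_{j-1}=\al_jx_j,\qquad B_j^Tx_j=\be_jx_{j-1},\qquad \al_j\be_j=\la^2j(d+1-j).
    \]
    Then $X$ is connected and bipartite, $u$ and $v$ are at distance $d$, and there is perfect state transfer between them at time $\pi/(2\la)$.
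\end{lemma}

\begin{proof}
The first equation shows that each vertex of $V_j$ has a neighbor in $V_{j-1}$, and the claims about connectivity and distance follow. Computing $x_j^TB_jx_{j-1}$ in two ways gives $\al_j\|x_j\|^2=\be_j\|x_{j-1}\|^2$. Let $\xi_j$ be $x_j/\|x_j\|$, extended by zero to $V(X)$. Then $\xi_0=e_u$ and $\xi_d=e_v$, and (with $\xi_{-1}=\xi_{d+1}=0$)
\[
    A\xi_j=\la\sqrt{j(d+1-j)}\,\xi_{j-1}+\la\sqrt{(j+1)(d-j)}\,\xi_{j+1}.
\]
So $A$ acts on the span of the $\xi_j$ as $\la T$, where the tridiagonal matrix $T$ depends only on $d$. The $d$-cube satisfies our hypotheses with $x_j$ equal to the all-ones vector $\one$, with $\al_j=j$, $\be_j=d+1-j$ and $\la=1$. It has perfect state transfer between antipodal vertices at time $\pi/2$ \cite{cddekl}. Hence $\exp(i\pi T/2)$ sends $\xi_0$ to a multiple of $\xi_d$.
\end{proof}

\section{Large Graphs}

Theorem~\ref{thm:upper} can only be close to tight when $\de=\sqrt2$, so we take $\la=1/\sqrt2$. The construction may be viewed as a repeated use of Kay's node splitting \cite{kay}, although his aim was to reduce the number of vertices.

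Fix $r\ge2$, let $d=2r$, and define the integers
\[
    w_j=\tfrac12j(2r+1-j).
\]
Then $r=w_1<\cdots<w_r\le r^2$ and $w_{2r+1-j}=w_j$. For $j=2,\ldots,r$, choose a list $P_j$ of positive integers whose squares sum to $w_j$. Each term of $P_j$ is at most $r$.

Each of $V_1,\ldots,V_r$ will be a union of cells of size $r$, with $x_j$ constant on each cell. The layer $V_1$ is a single cell, all of whose vertices are joined to $u$, and we put $x_0=1$ and $x_1=\one$. Suppose $V_{j-1}$ has been constructed, where $2\le j\le r$. For each cell $C$ of $V_{j-1}$ and each term $a$ of $P_j$, put a new cell in $V_j$ and join it to $C$ by an $a$-regular bipartite graph. On the new cell, let $x_j$ be $a$ times the value of $x_{j-1}$ on $C$. Then
\[
    B_jx_{j-1}=x_j,\qquad B_j^Tx_j=w_jx_{j-1}\qquad(j=1,\ldots,r).
\]
We complete the graph by reflecting it in $V_r$. That is, for $j<r$ we let $V_{2r-j}$ be a copy of $V_j$ with $x_{2r-j}=x_j$, and for $j\le r$ we put $B_{2r+1-j}=B_j^T$. By Lemma~\ref{lem:layers}, the result has perfect state transfer at distance $2r$.

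The valency of $u$ is $r$. If $1\le j<r$, a vertex in $V_j$ has valency at most $\max P_j+\sum P_{j+1}$, where we read $\max P_1$ as $1$. A vertex in $V_r$ has valency at most $2\max P_r$. If $|P_j|$ denotes the length of $P_j$, then
\[
    |V_r|=r\,|P_2|\cdots|P_r|.
\]

For example, if $r=4$ then $(w_1,\ldots,w_4)=(4,7,9,10)$ and we may take
\[
    P_2=(2,1,1,1),\qquad P_3=(3),\qquad P_4=(3,1).
\]
The layers have sizes $1,4,16,16,32,16,16,4,1$, and the largest valencies in $V_0,\ldots,V_4$ are $4,6,5,7,6$. So there is a graph on 106 vertices, with maximum valency seven, that has perfect state transfer at distance eight. Thus the inequality $D(k)\le k$ already fails when $k=7$.

In general a long list $P_j$ gives many vertices, while a list with a small sum gives small valency. We can have both, because $w_j$ falls away from its maximum quadratically.

\begin{theorem}\label{thm:large}
    For each $r\ge2$ there is a connected graph with perfect state transfer at distance $2r$, with maximum valency at most $\sqrt2\,r+3\sqrt{2r}+1$, and with at least
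    \[
        \frac{r\,((r-2)!)^2}{(4r)^{r-2}}
    \]
    vertices.
\end{theorem}

\begin{proof}
Let $W=\sqrt{w_r}$, so that $W\le r\le2W\le\sqrt2\,r+1$. Fix $j$ with $2\le j\le r$ and put $t=r-j$. Then $w_j=W^2-t(t+1)/2$, whence
\[
    \sqrt{w_j}\le W-\frac{t^2}{4W}\le W-\frac{t^2}{4r}.
\]
Let $b=\lfloor t^2/4r\rfloor$, and note that $b<r\le w_j$. Subtracting the largest possible square twice, we can write
\[
    w_j-b=a_1^2+a_2^2+b',\qquad a_1\ge1,\quad a_2^2\le2a_1\le2r,\quad 0\le b'\le2a_2.
\]
Let $P_j$ consist of $a_1$, of $a_2$ if it is not zero, and of $b+b'$ ones. Then
\[
    \max P_j\le W,\qquad \sum P_j\le\sqrt{w_j}+b+3\sqrt{2r}\le W+3\sqrt{2r}.
\]
So every valency is at most $2W+3\sqrt{2r}$. Also $|P_j|\ge b+1\ge\max\{1,t^2/4r\}$, and multiplying over $t=0,\ldots,r-2$ gives the bound on the number of vertices.
\end{proof}

\begin{corollary}\label{cor:valency}
    As $k\to\infty$,
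    \[
        \log N(k)=\frac{k\log k}{\sqrt2}+O(k),\qquad D(k)=\sqrt2\,k-O(\sqrt k).
    \]
\end{corollary}

\begin{proof}
The upper bounds come from Theorem~\ref{thm:upper}. For the lower bounds, take the largest $r$ with $\sqrt2\,r+3\sqrt{2r}+1\le k$, so that $r=k/\sqrt2-O(\sqrt k)$. By Stirling's formula, the graph in Theorem~\ref{thm:large} has at least $\exp(r\log r-O(r))$ vertices.
\end{proof}

\section{The Cost of Distance}

We turn to $n(d)$ and $m(d)$. The edge bound below is the trace argument of Coutinho \cite{size} (see also \cite{oh}), applied with the gap $\sqrt2$. For vertices we use a bound on the speed of propagation, in the spirit of Lieb and Robinson \cite{lr}.

\begin{theorem}\label{thm:lower}
    If a graph with $n$ vertices and $m$ edges has perfect state transfer at distance $d$, then
    \[
        n\ge\frac{d^2}{\sqrt2\,\pi},\qquad m\ge\frac{d(d+1)(d+2)}{12}.
    \]
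\end{theorem}

\begin{proof}
We may assume the graph is connected. By Theorems~\ref{thm:gap} and~\ref{thm:upper}, it has eigenvalues $\theta_0<\cdots<\theta_d$ that are at least $\sqrt2$ apart. Hence
\[
    2m=\tr(A^2)\ge\frac1{d+1}\sum_{i<j}(\theta_j-\theta_i)^2
    \ge\frac2{d+1}\sum_{i<j}(j-i)^2=\frac{d(d+1)(d+2)}6.
\]

Let the transfer be from $u$ to $v$. In this proof $V_j$ is the set of vertices at distance $j$ from $u$, and $B_j$ is the block of $A$ with rows $V_j$ and columns $V_{j-1}$. For $j=1,\ldots,d$ put $b_j=\sqrt{|V_{j-1}||V_j|}$; then the operator norm of $B_j$ is at most $b_j$. Let $F$ be the diagonal matrix with entry $\sum_{i=1}^{\min\{j,d\}}1/b_i$ on $V_j$. Then $FA-AF=Y-Y^T$, where the non-zero blocks of $Y$ are the matrices $B_j/b_j$. These blocks lie in distinct rows and distinct columns, and so $\|Y\|\le1$. Consequently the function
\[
    f(t)=e_u^TH(-t)FH(t)e_u
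\]
satisfies $|f'(t)|\le\|FA-AF\|\le2$. Since $f(0)=0$ and $f(\pi/\de)=F_{v,v}$,
\[
    \sum_{j=1}^d\frac1{b_j}\le\frac{2\pi}\de\le\sqrt2\,\pi.
\]
As $b_j\le(|V_{j-1}|+|V_j|)/2$, we have $\sum_jb_j\le n$. The Cauchy--Schwarz inequality now gives $d^2\le\sqrt2\,\pi n$.
\end{proof}

\section{Rounding}

In the $d$-cube, the binomial coefficient $\|x_j\|^2=\binom dj$ is the number of vertices in the $j$-th layer. We will obtain a multiple of it as the sum of the squares of only $O(d)$ large integers. The difficulty is then to find $01$-matrices that satisfy the equations in Lemma~\ref{lem:layers} exactly. There is an obvious real solution of rank one, and we are going to round it.

Call an integer vector $p$ \textsl{$L$-tame} if its entries have greatest common divisor 1, and the real subspace $p^\perp$ is spanned by integer vectors $f_1,\ldots,f_s$ such that $\sum_a|f_a(i)|\le L$ for each coordinate $i$. A similar condition appears in the work of Kuperberg, Lovett and Peled \cite{klp} on the existence of designs. Rounding coefficients relative to short lattice vectors, as we do next, is a familiar device; see Babai \cite{babai}.

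\begin{lemma}\label{lem:round}
    Let $p$ be $L$-tame and let $q$ be $L'$-tame. Let $R$ be a real matrix such that $Rp$ and $R^Tq$ are integer vectors. Then there is an integer matrix $M$ such that
    \[
        Mp=Rp,\qquad M^Tq=R^Tq,
    \]
    and each entry of $M-R$ has absolute value at most $LL'/2$.
\end{lemma}

\begin{proof}
Choose integer vectors $\hat p$ and $\hat q$ with $\hat p^Tp=\hat q^Tq=1$, and define
\[
    M_0=(Rp)\hat p^T+\hat q(R^Tq)^T-(q^TRp)\,\hat q\hat p^T.
\]
This is an integer matrix with $M_0p=Rp$ and $M_0^Tq=R^Tq$. Thus the rows of $R-M_0$ lie in $p^\perp$ and its columns lie in $q^\perp$. If $f_a$ and $g_b$ are the spanning vectors given by tameness of $p$ and of $q$, there are real numbers $c_{a,b}$ with
\[
    R-M_0=\sum_{a,b}c_{a,b}\,g_bf_a^T.
\]
Let $c'_{a,b}$ be an integer nearest to $c_{a,b}$, and put $M=M_0+\sum_{a,b}c'_{a,b}\,g_bf_a^T$. Then $M$ satisfies the two equations, and
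\[
    |(M-R)_{t,i}|\le\frac12\sum_b|g_b(t)|\sum_a|f_a(i)|\le\frac{LL'}2.\qedhere
\]
\end{proof}

The all-ones vector is 2-tame, as the vectors $e_i-e_{i+1}$ show. We also need tame vectors whose entries are large and of comparable size. For $h\ge0$, define $z^{(h)}=(z_0,\ldots,z_h)$ by
\[
    z_i=2^h+2^i\quad(0\le i<h),\qquad z_h=2^h.
\]
These entries are distinct and lie between $2^h$ and $\frac32\cdot2^h$.

\begin{lemma}\label{lem:tame}
    The vector $z^{(h)}$ is $6$-tame.
\end{lemma}

\begin{proof}
This is clear for $z^{(0)}=(1)$ and $z^{(1)}=(3,2)$, so assume $h\ge2$. The entries $z_0$ and $z_h$ are coprime. The vectors
\[
    2e_i-3e_{i+1}+e_{i+2}\quad(0\le i\le h-3),\qquad 2e_0-e_1-e_h,\qquad 2e_{h-1}-3e_h
\]
are orthogonal to $z^{(h)}$, and in each coordinate their absolute values sum to at most 6. Suppose $y$ is orthogonal to all of them. The first family shows that there are $a$ and $b$ with $y_i=a+2^ib$ for $0\le i<h$. The next vector gives $y_h=a$, and the last gives $a=2^hb$. So $y=bz^{(h)}$, and our vectors span the orthogonal complement of $z^{(h)}$.
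\end{proof}

Call a vector \textsl{graded} if, for some $h$, the set of its entries is $\{z_0,\ldots,z_h\}$. The sets of coordinates on which it takes the value $z_i$, for $i=0,\ldots,h$, are its \textsl{classes}. We can prescribe the norm of a graded vector.

\begin{lemma}\label{lem:norm}
    Let $K$, $\nu$ and $s$ be positive integers with $K\ge\nu$, and let $h$ be the integer such that $\nu\le K/4^h<4\nu$. If
    \[
        \tfrac94(h+1)(s+3)\le\nu,
    \]
    there is a graded vector $x$ with fewer than $4\nu$ coordinates such that $\|x\|^2=K$, each class has size at least $s$, and each entry of $x/\|x\|$ lies between $1/(2\sqrt\nu)$ and $3/(2\sqrt\nu)$. If $K=\nu$, then $x$ is the all-ones vector with $\nu$ coordinates.
\end{lemma}

\begin{proof}
For $i<h$, the square $z_i^2$ is an odd multiple of $4^i$. We can therefore choose $s_0,\ldots,s_{h-1}$ in turn from $\{s,s+1,s+2,s+3\}$ so that
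\[
    K-\sum_{l=0}^is_lz_l^2\equiv0\pmod{4^{i+1}}.
\]
Then $s_h=4^{-h}\bigl(K-\sum_{l<h}s_lz_l^2\bigr)$ is an integer, and $s_h\ge\nu-\frac94h(s+3)\ge s$. Let $x$ have $s_i$ entries equal to $z_i$, for $i=0,\ldots,h$. Then $\|x\|^2=K$. Since each entry is at least $2^h$, there are at most $K/4^h$ coordinates. The bounds on the entries hold because $1/(2\sqrt\nu)<2^h/\sqrt K\le1/\sqrt\nu$. If $K=\nu$ then $h=0$, which gives the last claim.
\end{proof}

\section{Joining Two Layers}

Lemma~\ref{lem:round} produces integer matrices, and we need $01$-matrices. We get them in three stages. First we fix the number of edges between each pair of classes, then the number of neighbors of each vertex in each class, and finally the edges themselves.

\begin{lemma}\label{lem:join}
    Let $x$ and $y$ be graded vectors, with classes $C_i$ and $C'_t$ respectively. Let $\al$ and $\be$ be positive integers with $\al\|y\|^2=\be\|x\|^2$, and put
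    \[
        R=\sqrt{\al\be}\,\frac{yx^T}{\|y\|\,\|x\|}.
    \]
    Let $\mu_{t,i}$ be the common value of the entries of $R$ on $C'_t\times C_i$, and suppose that for all $t$ and $i$,
    \[
        \mu_{t,i}\le\frac1{16},\qquad \mu_{t,i}|C_i|\ge24,\qquad \mu_{t,i}|C'_t|\ge24.
    \]
    Then there is a $01$-matrix $B$ such that $Bx=\al y$ and $B^Ty=\be x$.
\end{lemma}

\begin{proof}
Let $p_i$ be the value of $x$ on $C_i$, and let $q_t$ be the value of $y$ on $C'_t$. By Lemma~\ref{lem:tame}, the vectors $p$ and $q$ are 6-tame. We have $Rx=\al y$ and $R^Ty=\be x$. So the matrix $\bar R$ with entries $\mu_{t,i}|C'_t||C_i|$ satisfies
\[
    (\bar Rp)_t=\al q_t|C'_t|,\qquad (\bar R^Tq)_i=\be p_i|C_i|.
\]
These numbers are integers. By Lemma~\ref{lem:round} there is an integer matrix $G$ with $Gp=\bar Rp$ and $G^Tq=\bar R^Tq$, and with
\begin{equation}\label{eq:G}
    \bigl|G_{t,i}-\mu_{t,i}|C'_t||C_i|\bigr|\le18.
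\end{equation}

Next fix $t$. Let $R_t$ be the matrix with rows indexed by $C'_t$, in which each row is the $t$-th row of $G$ divided by $|C'_t|$. Then $R_tp=\al q_t\one$ and $(R_t^T\one)_i=G_{t,i}$. Apply Lemma~\ref{lem:round} to $R_t$, with the 6-tame vector $p$ and the 2-tame vector $\one$. We get integers $a(w',i)$, for $w'\in C'_t$, such that
\begin{equation}\label{eq:a}
    \sum_ia(w',i)\,p_i=\al q_t,\qquad \sum_{w'\in C'_t}a(w',i)=G_{t,i},
\end{equation}
and $a(w',i)$ is within 6 of $G_{t,i}/|C'_t|$. By \eqref{eq:G} it is within 24 of $\mu_{t,i}|C_i|$, and therefore
\[
    0\le a(w',i)\le2\mu_{t,i}|C_i|.
\]
The same argument applied to the columns of $G$ gives integers $b(w,t)$, for $w\in C_i$, such that $0\le b(w,t)\le2\mu_{t,i}|C'_t|$ and
\begin{equation}\label{eq:b}
    \sum_tb(w,t)\,q_t=\be p_i,\qquad \sum_{w\in C_i}b(w,t)=G_{t,i}.
\end{equation}

Finally fix both $t$ and $i$. Since $\mu_{t,i}|C'_t||C_i|\ge24$, it follows from \eqref{eq:G} that $G_{t,i}\ge\frac14\mu_{t,i}|C'_t||C_i|$. Consider the matrix on $C'_t\times C_i$ with $(w',w)$-entry
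\[
    \frac{a(w',i)\,b(w,t)}{G_{t,i}}.
\]
Its entries lie between $0$ and $16\mu_{t,i}\le1$. Its row sums are the integers $a(w',i)$, and its column sums are the integers $b(w,t)$. By the integrality theorem for network flows, there is a $01$-matrix with the same row and column sums. Take this to be the $(t,i)$-block of $B$. The first equations in \eqref{eq:a} and \eqref{eq:b} now state that $Bx=\al y$ and $B^Ty=\be x$.
\end{proof}

\section{Small Graphs}

It remains to check that layers of size $O(d)$ leave room for Lemmas~\ref{lem:norm} and~\ref{lem:join}. The $j$-th layer needs roughly $\log\binom dj$ classes, each of its vertices needs at least a fixed number of neighbors in each class of an adjacent layer, and its valencies have order $\sqrt{j(d-j)}$. These requirements are compatible, because
\begin{equation}\label{eq:binom}
    \log\binom dj\le2\sqrt{j(d-j)}\qquad(0<j<d).
\end{equation}
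To see this, put $l=d-j$. The binomial theorem gives $\binom dj(j/d)^j(l/d)^l\le1$, that is, $\binom dj\le(1+l/j)^j(1+j/l)^l$. Now use the inequality $\log(1+y)\le\sqrt y$.

\begin{theorem}\label{thm:small}
    For each $d\ge1$ there is a connected bipartite graph with perfect state transfer at distance $d$, with at most $2\cdot10^6d^2$ vertices and maximum valency at most $4\cdot10^6d$.
\end{theorem}

\begin{proof}
For $d=1$ take $K_2$. Assume $d\ge2$, and put $c=700$ and $\nu=c^2d$. For $j=1,\ldots,d-1$ define
\[
    K_j=c^2\binom dj,\qquad g_j=\sqrt{j(d-j)},\qquad s_j=\left\lceil\frac{96cd}{g_j}\right\rceil.
\]
Then $K_j\ge\nu$ and $1\le g_j\le d/2$. Let $h_j$ be the integer with $\nu\le K_j/4^{h_j}<4\nu$. By \eqref{eq:binom} we have $4^{h_j}\le e^{2g_j}$, and so $h_j+1\le3g_j$. Also $s_j+3\le98cd/g_j$. Hence
\[
    \tfrac94(h_j+1)(s_j+3)\le\tfrac94\cdot3\cdot98\,cd<700\,cd=\nu.
\]
Let $x_j$ be the graded vector that Lemma~\ref{lem:norm} provides for $K_j$, $\nu$ and $s_j$, and let $V_j$ be its set of coordinates. Put $V_0=\{u\}$, $V_d=\{v\}$ and $x_0=x_d=1$. We verify the hypotheses of Lemma~\ref{lem:layers} with $\la=c$.

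As $K_1=K_{d-1}=\nu$, both $x_1$ and $x_{d-1}$ are all-ones vectors with $\nu$ coordinates. Join $u$ to each vertex of $V_1$, and $v$ to each vertex of $V_{d-1}$. The required equations for $j=1$ and $j=d$ then hold with
\[
    \al_1=\be_d=1,\qquad \be_1=\al_d=c^2d.
\]

For $2\le j\le d-1$, put $\al_j=cj$ and $\be_j=c(d+1-j)$. Then $\al_jK_j=\be_jK_{j-1}$, and $\sg=\sqrt{\al_j\be_j}$ satisfies
\[
    c\max\{g_{j-1},g_j\}\le\sg\le cd.
\]
We apply Lemma~\ref{lem:join} with $x=x_{j-1}$ and $y=x_j$. By Lemma~\ref{lem:norm}, each entry $\mu$ of $R$ satisfies
\[
    \frac\sg{4\nu}\le\mu\le\frac{9\sg}{4\nu}\le\frac9{4c}<\frac1{16}.
\]
If $l\in\{j-1,j\}$ and $C$ is a class of $x_l$, then
\[
    \mu|C|\ge\frac{cg_l}{4c^2d}\cdot\frac{96cd}{g_l}=24.
\]
So there is a $01$-matrix $B_j$ with $B_jx_{j-1}=\al_jx_j$ and $B_j^Tx_j=\be_jx_{j-1}$, and we use it to join $V_{j-1}$ to $V_j$.

By Lemma~\ref{lem:layers}, the resulting graph is connected and bipartite, and has perfect state transfer at distance $d$ at time $\pi/(2c)$. Each layer has fewer than $4\nu$ vertices. Hence there are at most $2+4\nu(d-1)\le4c^2d^2$ vertices in all, and each valency is less than $8c^2d$.
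\end{proof}

Together with Theorem~\ref{thm:lower}, this yields the following.

\begin{corollary}\label{cor:distance}
    We have $n(d)=\Theta(d^2)$ and $m(d)=\Theta(d^3)$.\qed
\end{corollary}

The diameter of the graph in Theorem~\ref{thm:small} is at least $d$. So the number of edges is also at most cubic in the diameter, which is the parameter used in \cite{open}.

\section{Regular Graphs?}

We have not tried to optimize the constants in Theorem~\ref{thm:small}, and we do not know whether $n(d)/d^2$ or $m(d)/d^3$ has a limit. Nor do we know whether $\sqrt2\,k-D(k)$ is bounded.

Our small graphs are not regular, and Lemma~\ref{lem:layers} cannot produce small regular ones. If $\rho$ is the spectral radius of a graph that satisfies its hypotheses, then $(E_\rho)_{u,u}=2^{-d}$, just as in the cube. In a connected regular graph on $n$ vertices this entry is $1/n$, so regularity would force $n=2^d$. Whether regular graphs of polynomial size can have perfect state transfer at distance $d$ is left open. So is the corresponding question for the Laplacian, where Osborne and Houck \cite{oh} have an exponential lower bound under an additional hypothesis on the distance partition.

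\end{document}
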